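\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Wo}{\mathring W}
\newcommand{\eps}{\varepsilon}
\newcommand{\bo}{\bar\omega}
\newcommand{\be}{\mathbf e}

\begin{document}

\title{Optimal mean oscillation conditions in the Dirichlet problem for higher order elliptic systems on Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Dirichlet problem for a strongly elliptic divergence form system of order $2m$ in a Lipschitz domain, with data in the Besov class $B^{m-1+s}_p$. For $1<p<\infty$ and $0<s<1$ we determine, up to constant factors, how far from VMO the coefficients and the unit normal may be if the problem is to be well-posed. The bound is $\min\{1/(pp'),\sqrt{(1-s)/p},\sqrt{s/p'}\}$ for the coefficients and $1-|s-1/p|$ for the normal. Examples show that each bound is optimal, in every dimension and for every order.
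\end{abstract}

\section{Introduction}

\subsection{Statement of the main results}

Maz'ya, Mitrea and Shaposhnikova \cite{MMS} solved the Dirichlet problem with Besov data for higher order elliptic systems whose coefficients are close to VMO, in Lipschitz domains whose normal is close to VMO. The purpose of this paper is to find how close they need to be. We begin with the notation.

Let $\Omega\subset\RR^n$, $n\ge2$, be a bounded Lipschitz domain, given locally by graphs with Lipschitz constant at most $M$. Let $\nu$ be its outward unit normal and $\rho(X)=\operatorname{dist}(X,\partial\Omega)$. For a $\CC^l$-valued function $u$ and an array $F=(F_\alpha)_{|\alpha|=m}$ put
\[
\nabla_mu=(\partial^\alpha u)_{|\alpha|=m},\qquad \Div F=(-1)^m\sum_{|\alpha|=m}\partial^\alpha F_\alpha .
\]
We consider the operator $Lu=\Div(A\nabla_mu)$, where $A=(A_{\alpha\beta})_{|\alpha|=|\beta|=m}$ consists of measurable complex $l\times l$ matrices and, for some $\kappa>0$,
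\begin{equation}\label{ell}
|A|\le\kappa^{-1},\qquad \Re\int_\Omega\langle A\nabla_mv,\nabla_mv\rangle\ge\kappa\int_\Omega|\nabla_mv|^2\quad\text{for all }v\in C_0^\infty(\Omega).
\end{equation}

Given $1<p<\infty$ and $0<s<1$, set $p'=p/(p-1)$, $a=1-s-1/p$ and $L^a_p=L_p(\Omega,\rho^{ap}dX)$. The space $W^{m,a}_p$ consists of the functions whose derivatives of order $\le m$ lie in $L_p^a$. The closure of $C_0^\infty(\Omega)$ in it is denoted by $V^{m,a}_p$, and $V^{-m,a}_p=(V^{m,-a}_{p'})^*$. We write $\Wo^m_2$ for $V^{m,0}_2$. The following two facts are taken from \cite[\S6.1, \S7]{MMS}.
\begin{itemize}
\item[(T)] The map ${\rm Tr}_{m-1}u=\{\partial^ku/\partial\nu^k\}_{0\le k\le m-1}$ is bounded from $W^{m,a}_p$ onto the Besov-type space $\dot W^{m-1+s}_p(\partial\Omega)$ of Dirichlet data. It has a bounded linear right inverse, and its kernel is $V^{m,a}_p$.
\item[(H)] If $u\in V^{m,a}_p$ and $j\le m$, then $\|\rho^{j-m}\nabla_ju\|_{L_p^a}\le C\|\nabla_mu\|_{L_p^a}$.
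\end{itemize}
The Dirichlet problem reads
\begin{equation}\label{D}
u\in W^{m,a}_p,\qquad Lu=\mathcal F\in V^{-m,a}_p,\qquad {\rm Tr}_{m-1}u=g\in\dot W^{m-1+s}_p(\partial\Omega).
\end{equation}
As in \cite{MMS}, the oscillation of the coefficients is measured by
\[
\{A\}_*=\limsup_{r\to0}\ \sup_{P\in\Omega}\ \fint_{\Omega\cap B(P,r)}\fint_{\Omega\cap B(P,r)}|A(X)-A(Y)|\,dX\,dY ,
\]
and $\{\nu\}_*$ is defined in the same way on $\partial\Omega$, with the surface measure $\sigma$. These numbers are comparable to the distances from $A$ and $\nu$ to VMO. Theorems 1.1 and 8.1 of \cite{MMS} assert that \eqref{D} is well-posed if
\begin{equation}\label{old}
\{A\}_*+\{\nu\}_*\le c\,\tau_0,\qquad \tau_0=s(1-s)\Bigl(pp'+\frac1{s(1-s)}\Bigr)^{-1}.
\end{equation}
We replace $\tau_0$ by the two larger quantities
\begin{equation}\label{tau}
\tau_A(p,s)=\min\Bigl\{\frac1{pp'},\ \sqrt{\frac{1-s}{p}},\ \sqrt{\frac{s}{p'}}\Bigr\},\qquad
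\tau_\nu(p,s)=1-\Bigl|s-\frac1p\Bigr| .
\end{equation}
They satisfy $\tau_0\le\tau_A\le\tau_\nu$, and both are invariant under $(p,s)\mapsto(p',1-s)$.

\begin{theorem}\label{main}
There is $c=c(n,m,l,\kappa,M)>0$ such that the following holds for all $1<p<\infty$ and $0<s<1$. If
\begin{equation}\label{new}
\{A\}_*\le c\,\tau_A(p,s)\qquad\text{and}\qquad\{\nu\}_*\le c\,\tau_\nu(p,s),
\end{equation}
then \eqref{D} has a unique solution for all $\mathcal F$ and $g$, and
\[
\|u\|_{W^{m,a}_p}\le C(\Omega,A,p,s)\bigl(\|\mathcal F\|_{V^{-m,a}_p}+\|g\|_{\dot W^{m-1+s}_p(\partial\Omega)}\bigr).
\]
\end{theorem}

Neither condition can be relaxed by more than a constant factor. This is so even if $\mathcal F=0$ and the other oscillation vanishes.

\begin{theorem}\label{sharp}
For all $n\ge2$ and $m,l\ge1$ there are $c_0,C_0>0$ such that the following holds for all $1<p<\infty$ and $0<s<1$.
\begin{itemize}
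\item[\rm(i)] If $\tau_A(p,s)\le c_0$, there are a bounded $C^\infty$ domain and coefficients with $\|A-I\|_{L_\infty}\le C_0\tau_A(p,s)\le1/2$ for which existence or uniqueness fails in \eqref{D} with $\mathcal F=0$.
\item[\rm(ii)] If $\tau_\nu(p,s)\le c_0$, there is a bounded Lipschitz domain with $M\le1$ and $\{\nu\}_*\le C_0\tau_\nu(p,s)$ in which existence or uniqueness fails in \eqref{D} with $L=(-\Delta)^m$ and $\mathcal F=0$.
\end{itemize}
\end{theorem}

Some restriction of the form $\tau\le c_0$ is needed here, because \eqref{D} is always well-posed for $p=2$, $s=1/2$.

\subsection{Some consequences}

Three special cases show the size of the gain over \eqref{old}.

Let $p=2$, and let $\{A\}_*$ and $\{\nu\}_*$ be at most $\delta$, with $\delta$ small. Condition \eqref{old} covers the range $\min\{s,1-s\}\ge C\delta^{1/2}$. Theorem \ref{main} covers $\min\{s,1-s\}\ge C\delta^2$, and the exponent $2$ is the best possible.

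Let $A\in{\rm VMO}$; for instance, let $L$ be any strongly elliptic system with constant complex coefficients. Then \eqref{D} is well-posed in the hexagon
\[
0<s<1,\qquad 0<1/p<1,\qquad |s-1/p|\le1-C\{\nu\}_* .
\]
In particular, for fixed $p$ a single smallness condition on $\nu$ gives all $s\in(0,1)$, whereas $\tau_0\to0$ as $s\to0$ or $s\to1$.

In the unweighted case $a=0$, the problem is well-posed in $W^m_p(\Omega)$ if $\{A\}_*+\{\nu\}_*\le c/(pp')$. Condition \eqref{old} requires $c/(pp')^2$ here.

We do not determine the best constants, or their dependence on $\kappa$ and $M$. Also, our examples for the square roots in \eqref{tau} have complex coefficients, so we make no claim of optimality within smaller classes such as real scalar equations.

\subsection{Related work}

For the Laplacian in a Lipschitz domain, well-posedness in a hexagon is the theorem of Jerison and Kenig \cite{JK}. Constant coefficient second order systems in domains whose normal has small oscillation are treated by layer potentials in \cite{M5}.

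The theory of coefficients with small oscillation has been extended to Reifenberg flat domains by Byun and Wang \cite{BW}, and to higher order systems with Muckenhoupt weights by Dong and Kim \cite{DK} and Choi and Kim \cite{CK}. These results allow rougher boundaries than ours, and \cite{DK} allows coefficients which are only measurable in one direction. They do not identify how the required smallness depends on $p$ and on the weight. Barton proved stability under $L_\infty$ perturbations \cite{B1} and extrapolated the theorem of \cite{MMS} to $p\le1$ and $p=\infty$ \cite{B2}. For real second order equations with arbitrary bounded coefficients, see the recent work of Barton, Mayboroda and Pacati \cite{BMP}.

The closest quantitative results known to us are those of Balci, Diening, Giova and Passarelli di Napoli \cite{BDGP} and of Balci, Byun, Diening and Lee \cite{BBDL}. For second order scalar equations, which may be degenerate, they obtain $L_p$ gradient estimates when the oscillation of $\log A$ and the local Lipschitz constant of $\partial\Omega$ are at most $c/(pp')$. They also show that this rate is sharp. For uniformly elliptic equations this corresponds to the line $a=0$, on which the square roots in \eqref{tau} play no role.

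The quadratic dependence on $\{A\}_*$ has a precedent in the plane, in the integral means of conformal maps and the dimension of quasicircles; see Makarov \cite{Mak} and Smirnov \cite{Sm}. We borrow the martingale point of view from that subject.

\subsection{Comments on the proofs and plan of the paper}

In a box of size $r$ at the boundary, a solution with zero Dirichlet data is close to a multiple of the $m$-th power of the distance to a hyperplane. When $r$ is reduced by a fixed factor, the multiple changes by a relative amount $O(\{A\}_*+\{\nu\}_*)$. Adding up these changes would give conditions which are linear in $s$ and $1-s$. We show instead that the mean conormal flux over the box is a martingale along a random walk towards the boundary, up to errors of second order. The first order changes therefore cancel on average. The second order errors caused by the boundary satisfy a Carleson condition and do not accumulate.

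Several of the tools are known. The decay of the excess is proved by the compactness method of Avellaneda and Lin \cite{AL}; for the Green function of a second order equation, excess decay is combined with Carleson conditions in \cite{DLM}. The interior estimate follows the idea of \cite{BDGP} that the constant in the Fefferman--Stein inequality is linear in $p$. Norms with Whitney averages are used as in \cite{BM}.

From \cite{MMS} we use only (T) and (H). In particular, we avoid the commutator estimate in \S3.2 of that paper. It is stated there with a constant linear in $pp'$, whereas the sharp constant is in general quadratic \cite{CPP}.

Section 2 contains the local estimates and Section 3 the martingale argument. In Section 4 we bound the solution operator on weighted spaces. Theorem \ref{main} is proved in Section 5, and Theorem \ref{sharp} in Section 6.

\section{Local estimates}

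\subsection{The setting}

In Sections 2 and 3 we fix numbers $\delta_A,\delta_\nu$ with
\[
\{A\}_*<\delta_A\le\delta_0,\qquad\{\nu\}_*<\delta_\nu\le\delta_0 .
\]
The small number $\delta_0$ and the constants $c,C$ depend only on $n,m,l,\kappa,M$, unless we indicate otherwise. We write $F_D=\fint_DF$ and $\|F\|_D=(\fint_D|F|^2)^{1/2}$. For $\xi\in\RR^n$ we put $\xi^{[m]}=(\xi^\alpha)_{|\alpha|=m}$.

Testing \eqref{ell} with rapidly oscillating functions gives the Legendre--Hadamard condition almost everywhere. Consequently every average $\bar A=A_D$ satisfies
\begin{equation}\label{LH}
\Re\,\langle\bar A(\xi)b,b\rangle\ge\kappa|\xi^{[m]}|^2|b|^2\quad(b\in\CC^l),\qquad\text{where }\ \bar A(\xi)=\sum_{\alpha,\beta}\bar A_{\alpha\beta}\xi^{\alpha+\beta}.
\end{equation}

In a boundary chart, $\Omega$ is given by $X_n>\varphi(x)$, where $X=(x,X_n)$ and $|\nabla\varphi|\le M$. Balls in $\RR^{n-1}$ are denoted by $B'$. We use the boxes
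\[
\widehat D(x,r)=\{(y,Y_n):\ |y-x|<r,\ |Y_n-\varphi(y)|<r\},\qquad D(x,r)=\widehat D(x,r)\cap\Omega .
\]
A function in $W^m_2(D)$ \emph{vanishes on the bottom} of the box $D$ if its extension by zero lies in $W^m_2(\widehat D)$.

All boxes and cubes in this section and the next have size at most $R_0$, where $R_0=R_0(\Omega,A,\delta_A,\delta_\nu)$ is small. It is understood that a large fixed dilate of each box lies in the chart, and that $3Q\subset\Omega$ for each cube $Q$. Recall that $\nabla\varphi=-(\nu_1,\dots,\nu_{n-1})/\nu_n$. By the John--Nirenberg inequality, applied after a bi-Lipschitz flattening in the case of a box, we may choose $R_0$ so that
\begin{equation}\label{JN}
\|A-A_D\|_D\le C\delta_A,\qquad \|\nabla\varphi-(\nabla\varphi)_{B'}\|_{B'}\le C\delta_\nu .
\end{equation}
Here $D$ is a box or a cube $3Q$, and $B'$ is a ball of radius at most $10R_0$ in the chart.

\subsection{A substitute for the function $X_n^m/m!$}

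Fix an even function $0\le\eta\in C_0^\infty(B'(0,1))$ with integral one, and write $\psi_t(x)=t^{1-n}\psi(x/t)$. As in the flattening used in \cite[\S5.2]{MMS}, put $\Phi(x,t)=\eta_t*\varphi(x)$. Define
\[
\omega=|\partial_t\Phi|+\sum_{j=2}^{m+1}t^{j-1}|\nabla_j\Phi|,\qquad
\bo(x,r)^2=r^{-n}\int_0^{2r}\!\!\int_{B'(x,r)}\omega(y,t)^2\,dy\,dt .
\]
The function $\partial_t\Phi$ and the components of $t^{j-1}\nabla_j\Phi$ have the form $\psi_t*\nabla\varphi$, with $\psi\in C_0^\infty(B'(0,1))$ of mean zero. We may therefore subtract a constant from $\nabla\varphi$, and \eqref{JN} and Plancherel's theorem give
\begin{equation}\label{Carl}
\omega\le C\delta_\nu,\qquad\bo\le C\delta_\nu,\qquad\int_0^r\!\!\int_{B'(x,r)}\omega(y,t)^2\,\frac{dy\,dt}{t}\le C\delta_\nu^2\,r^{n-1}.
\end{equation}
In particular $|\partial_t\Phi|\le1/2$. Hence the equation $X_n=d+\Phi(x,d)$ defines a smooth function $d(X)$, and $|d-(X_n-\varphi(x))|\le C\delta_\nu d$. We set
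\[
h=d^m/m! .
\]

\begin{lemma}\label{corr}
We have $|\nabla_jh|\le Cd^{m-j}$ for $j\le m$, so $h$ vanishes on the bottom of every box. For each box there is an affine function $\ell=\ell_{x,r}$, depending continuously on $x$, such that $|\nabla\ell|\le M$ and, with $\xi=(-\nabla\ell,1)$,
\begin{equation}\label{flat}
\|\nabla_mh-\xi^{[m]}\|_{D(x,r)}+\frac1r\fint_{B'(x,r)}|\varphi-\ell|\le C\bo(x,r),\qquad
\sup_{B'(x,r)}|\varphi-\ell|\le C\delta_\nu^{1/n}r\le\frac r8 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\nabla d=(-\nabla_x\Phi,1)/(1+\partial_t\Phi)$, with the right side evaluated at $(x,d)$. By induction, $|\nabla_jd|\le Cd^{1-j}\omega(x,d)$ for $2\le j\le m$. This gives the bounds for $\nabla_jh$, and also
\[
|\nabla_mh-(-\nabla_x\Phi,1)^{[m]}|\le C\omega .
\]
The map $X\mapsto(x,d)$ has Jacobian comparable to one and sends $D(x,r)$ into the cylinder $S=B'(x,r)\times(0,2r)$. Choose $\ell$ so that $\nabla\ell=(\nabla_x\Phi)_S$ and $\varphi-\ell$ has mean zero on $B'(x,r)$.

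Hardy's inequality in $t$ and Poincar\'e's inequality on the upper half of $S$ give $\|G-G_S\|_S\le C\|t\nabla G\|_S$ for every $G$. With $G=\nabla_x\Phi$ we obtain $\|\nabla_{x,t}(\Phi-\ell)\|_S\le C\bo(x,r)$. This bounds the first term in \eqref{flat}. The trace inequality on the base of $S$ bounds the second. The estimate of the supremum follows because $\varphi-\ell$ has Lipschitz constant at most $2M$.
\end{proof}

Put $\eps(x,r)=\delta_A+\bo(x,r)$. By \eqref{JN} and \eqref{flat}, for $D=D(x,r)$ and $b\in\CC^l$,
\begin{equation}\label{almost}
\|A\nabla_m(bh)-A_D(\xi^{[m]}b)\|_D\le C\eps(x,r)|b| .
\end{equation}
Since $\Div$ annihilates constant arrays, $bh$ is an approximate solution.

\subsection{Decay of the excess}

We define the \emph{excess} of $u$ in a box and in a cube by
\[
e_u(x,r)=\min_{b\in\CC^l}\|\nabla_m(u-bh)\|_{D(x,r)},\qquad e_u(Q)=\|\nabla_mu-(\nabla_mu)_{3Q}\|_{3Q}.
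\]
Both are seminorms in $u$. The minimizing vector is denoted by $b(x,r)$.

\begin{lemma}\label{decay}
There is $\theta=\theta(n,m,l,\kappa,M)$, the reciprocal of an integer $\ge16$, such that the following holds if $\delta_0$ is small.
\begin{itemize}
\item[\rm(i)] If $Lu=0$ in $D(x,r)$, $u$ vanishes on the bottom, and $|x'-x|\le r/8$, then
\[
e_u(x',\theta r)\le\tfrac14e_u(x,r)+C\eps(x,r)|b(x,r)| .
\]
\item[\rm(ii)] If $u\in W^m_2(3Q)$, $Lu=\Div F$ in $3Q$, and $Q'\subset Q$ is a cube $\theta$ times the size of $Q$, then
\[
e_u(Q')\le\tfrac12e_u(Q)+C\delta_A|(\nabla_mu)_Q|+C\|F\|_{3Q}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
We use Caccioppoli's inequality. If $Lw=\Div F$ in $D(x,2r)$ and $w$ vanishes on the bottom, then
\begin{equation}\label{Cacc}
\|\nabla_mw\|_{D(x,r)}\le C\sum_{j<m}r^{j-m}\|\nabla_jw\|_{D(x,2r)}+C\|F\|_{D(x,2r)} .
\end{equation}
To see this, take a cutoff function $\chi$, apply \eqref{ell} to $\chi^mw$, and test the equation with $\chi^{2m}w$. The same inequality holds for interior cubes.

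\emph{Step 1.} We claim that every $v$ satisfying the hypotheses of (i) obeys
\begin{equation}\label{soft}
e_v(x',\theta r)\le\tfrac14\|\nabla_mv\|_{D(x,r)} .
\end{equation}
Fix $\theta\le1/16$, and suppose that there is no $\delta_0$ for which this holds. After scaling we obtain counterexamples $\varphi_k,A_k,v_k,x_k'$ with $x=0$, $r=1$, $\varphi_k(0)=0$, $\|\nabla_mv_k\|_{D(0,1)}=1$ and $\delta_A,\delta_\nu\to0$. By \eqref{JN} and \eqref{flat}, we may assume that $\varphi_k$ converges uniformly to an affine function $\ell$, that $\|A_k-\bar A\|_{D(0,1)}\to0$ for a constant $\bar A$ satisfying \eqref{LH}, and that $x_k'\to x'$.

Extend $v_k$ by zero. On $\{|y|<1,\ |Y_n-\ell(y)|<3/4\}$ a subsequence converges, weakly in $W^m_2$ and strongly in $W^{m-1}_2$, to a function $v$. This function vanishes below the graph of $\ell$ and solves $\Div(\bar A\nabla_mv)=0$ above it. Likewise $h_k\to h_\infty=(Y_n-\ell)_+^m/m!$ in $W^{m-1}_2$.

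By the boundary regularity of strongly elliptic systems with constant coefficients \cite{ADN}, the $C^{m+1}$ norm of $v$ on $\{|y|\le1/2,\ 0\le Y_n-\ell\le1/2\}$ is at most $C$. Since $v$ has zero Dirichlet data, Taylor's formula provides $b\in\CC^l$ such that $|\nabla_j(v-bh_\infty)|\le C\theta^{m+1-j}$ for $j<m$ in the limit of the boxes $D(x_k',2\theta)$. Apply \eqref{Cacc} to $v_k-bh_k$ in these boxes. The term $F$ tends to zero by \eqref{almost}, so
\[
\limsup_{k\to\infty}e_{v_k}(x_k',\theta)\le C\theta,
\]
with $C$ independent of $\theta$. This is a contradiction once $C\theta<1/4$.

The same argument gives $e_v(Q')\le\frac14\|\nabla_mv\|_{3Q}$ when $Lv=0$ in $3Q$. In this case one normalizes $v_k$ by subtracting a polynomial of degree $m-1$, and uses the Taylor polynomial of $v$ of degree $m$ in place of $bh_\infty$.

\emph{Step 2.} Let $D=D(x,r)$, $b=b(x,r)$ and $w=u-bh$. By \eqref{almost}, $Lw=\Div F$ with $\|F\|_D\le C\eps|b|$. The Lax--Milgram lemma gives $w_0\in\Wo^m_2(D)$ with $Lw_0=\Div F$ and $\|\nabla_mw_0\|_D\le C\eps|b|$. Applying \eqref{soft} to $w-w_0$, we get
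\[
e_u(x',\theta r)=e_w(x',\theta r)\le\tfrac14\|\nabla_mw\|_D+C\|\nabla_mw_0\|_D ,
\]
which is (i). For (ii), replace $bh$ by a polynomial whose $m$-th gradient is $(\nabla_mu)_{3Q}$. We obtain
\[
e_u(Q')\le\tfrac14e_u(Q)+C\delta_A|(\nabla_mu)_{3Q}|+C\|F\|_{3Q}.
\]
It remains to note that $|(\nabla_mu)_{3Q}|\le|(\nabla_mu)_Q|+Ce_u(Q)$.
\end{proof}

The number $\theta$ is fixed from now on.

\subsection{The interior $L_p$ estimate}

\begin{proposition}\label{interior}
There is $c>0$ with the following property. If $2\le p<\infty$, $p\delta_A\le c$, $u\in W^m_2(3Q_0)$ and $Lu=\Div F$ in $3Q_0$, then
\[
\fint_{Q_0}|\nabla_mu|^p\le C_p\Bigl(\|\nabla_mu\|^p_{3Q_0}+\fint_{3Q_0}|F|^p\Bigr).
\]
\end{proposition}

\begin{proof}
We may assume that $p>2$. Put $f=\nabla_mu$, and let $Q,R$ range over the cubes obtained by repeatedly dividing $Q_0$ into $\theta^{-n}$ equal parts. Define
\[
f^*(X)=\sup_{Q\ni X}|f_Q|,\qquad G(X)=\|f\|_{3Q_0}+\sup_{Q\ni X}\|F\|_{3Q}.
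\]
By the maximal theorem, it suffices to bound the norm of $f^*$ in $L_p(Q_0)$ by that of $G$. Iterating Lemma \ref{decay}(ii), we get
\begin{equation}\label{osc}
\fint_Q|f-f_Q|\le Ce_u(Q)\le C\delta_A\max_{R\supseteq Q}|f_R|+C\inf_QG .
\end{equation}

Let $\lambda\ge|f_{Q_0}|$ and $t>0$. Let $Q$ be a maximal cube with $|f_Q|>\lambda$, and let $R$ be its parent. Then $|f_R|\le\lambda$, so the weak type inequality for the martingale maximal function gives
\[
|Q\cap\{f^*>(1+1/p)\lambda\}|\le\frac p\lambda\int_Q|f-f_R| .
\]
If $G\le t\lambda$ at some point of $Q$, then \eqref{osc} for $R$ bounds the right side by $Cp(\delta_A+t)|Q|$. Summing over $Q$, we find
\[
|\{f^*>(1+1/p)\lambda\}|\le Cp(\delta_A+t)\,|\{f^*>\lambda\}|+|\{G>t\lambda\}| .
\]
Take $t=c/p$, with $c$ so small that $Cp(\delta_A+t)\le1/6$. Multiply by $\lambda^{p-1}$ and integrate over $(|f_{Q_0}|,\Lambda)$. Since $(1+1/p)^p<3$, the first term on the right can be absorbed. Letting $\Lambda\to\infty$ completes the proof.
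\end{proof}

\section{Growth of solutions near the boundary}

\subsection{Statement of the estimate}

For $P\in\partial\Omega$ put
\[
N_F(P,r)=\Bigl(r^{-n}\int_{\Omega\cap B(P,r)}|F|^2\Bigr)^{1/2}.
\]
Let $1\le q\le\infty$ and $\gamma\ge0$. We say that $L$ has \emph{property $G(q,\gamma)$} if there is a constant $C'$ such that
\begin{equation}\label{G}
\Bigl(\fint_{\partial\Omega\cap B(P,R)}N_{\nabla_mu}(Y,r)^q\,d\sigma_Y\Bigr)^{1/q}\le C'\Bigl(\frac Rr\Bigr)^\gamma N_{\nabla_mu}(P,2R)
\end{equation}
whenever $P\in\partial\Omega$, $0<r\le R\le\operatorname{diam}\Omega$, $u\in\Wo^m_2(\Omega)$ and $Lu=0$ in $\Omega\cap B(P,2R)$. For $q=\infty$ the left side is a supremum. The constant $C'$ may depend on $\Omega,A,q,\gamma$. By H\"older's inequality, $G(q,\gamma)$ implies $G(q_1,\gamma)$ for $q_1\le q$.

\begin{theorem}\label{growth}
There are $\delta_0,c_1,C_1>0$, depending only on $n,m,l,\kappa,M$, such that:
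\begin{itemize}
\item[\rm(i)] $L$ has property $G(\infty,C_1(\delta_A+\delta_\nu))$;
\item[\rm(ii)] if $2\le q<\infty$ and $q\delta_\nu\le c_1$, then $L$ has property $G(q,C_1q\delta_A^2)$.
\end{itemize}
\end{theorem}

The point of (ii) is that the exponent is quadratic in $\delta_A$ and does not involve $\delta_\nu$.

\subsection{The mean flux}

Let $z_0,z_1,\dots$ be independent random vectors, uniformly distributed in $B'(0,1/8)$. Let $\phi$ be the density of $\sum_{k\ge0}\theta^kz_k$. It is supported in $\{|y|\le1/4\}$. It is smooth, because its Fourier transform is an infinite product of bounded factors each of which decays like a power. By construction,
\begin{equation}\label{refine}
\phi_r(y-x)=\EE\,\phi_{\theta r}(y-x-rz_0).
\end{equation}
Fix $\chi\in C_0^\infty(-1/2,1/2)$ equal to one on $[-1/4,1/4]$, and set
\[
\Pi_{x,r}(Y)=\phi_r(y-x)\frac{(Y_n-\ell_{x,r}(y))^{m-1}}{(m-1)!},\qquad
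\chi_{x,r}(Y)=\chi\Bigl(\frac{Y_n-\ell_{x,r}(y)}r\Bigr).
\]
By \eqref{flat}, $\chi_{x,r}\Pi_{x,r}\in C_0^\infty(\widehat D(x,r))$, and $\chi_{x,r}=1$ near the bottom of the box. Moreover $|\nabla_m(\chi_{x,r}\Pi_{x,r})|\le Cr^{-n}$.

Suppose that $Lu=0$ in $D=D(x,r)$ and that $u$ vanishes on the bottom. Put $H=A\nabla_mu$. For scalar $\Psi\in C_0^\infty(\widehat D)$ define
\[
\Lambda(\Psi)=\sum_{|\alpha|=m}\int_DH_\alpha\,\partial^\alpha\Psi\ \in\CC^l .
\]
By the equation, $\Lambda(\Psi)=0$ if $\Psi$ vanishes near the bottom. The \emph{mean flux} of $u$ is
\[
J(x,r)=\Lambda(\chi_{x,r}\Pi_{x,r}).
\]
In the next two lemmas, $J,e,b,\bo,\eps,\ell,\Pi$ are taken at $(x,r)$, with $e=e_u$. A prime means that the quantity is taken at $(x',r')=(x+rz_0,\theta r)$.

\begin{lemma}\label{flux}
We have
\begin{gather}
|b|+\|\nabla_mu\|_D\le C(|J|+e),\qquad |J|+e\le C\|\nabla_mu\|_D,\label{f1}\\
|J'-J|\le C(e+\eps|b|),\qquad|\EE J'-J|\le C\bo\,(e+\eps|b|).\label{f2}
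\end{gather}
\end{lemma}

\begin{proof}
We first show that for every $\Psi\in C_0^\infty(\widehat D)$,
\begin{equation}\label{key}
\Bigl|\Lambda(\Psi)+A_D(\xi)b\int(\partial_n^{m-1}\Psi)(y,\ell(y))\,dy\Bigr|\le Cr^n\|\nabla_m\Psi\|_{L_\infty}(e+\eps|b|).
\end{equation}
By \eqref{almost}, $\|H-A_D(\xi^{[m]}b)\|_D\le C(e+\eps|b|)$. So in the definition of $\Lambda(\Psi)$ we may replace $H$ by the constant array $A_D(\xi^{[m]}b)$. We may then replace $D$ by the half-space $\{Y_n>\ell(y)\}$, since by \eqref{flat} the two sets differ in $\widehat D$ by a set of measure at most $C\bo r^n$. Finally, the substitution $Y_n=t+\ell(y)$ shows that
\[
\int_{Y_n>\ell(y)}\partial^\alpha\Psi\,dY=-\xi^\alpha\int(\partial_n^{m-1}\Psi)(y,\ell(y))\,dy\qquad(|\alpha|=m),
\]
because every term containing a derivative in $y$ integrates to zero. This proves \eqref{key}.

Taking $\Psi=\chi_{x,r}\Pi$ gives $|J+A_D(\xi)b|\le C(e+\eps|b|)$. Since $\eps$ is small, \eqref{LH} yields $|b|\le C(|J|+e)$. The rest of \eqref{f1} is immediate from the definitions.

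Both $\chi_{x,r}$ and $\chi_{x',r'}$ equal one near the bottom of $D(x',r')$, so $J'=\Lambda(\chi_{x,r}\Pi')$. Apply \eqref{key} to $\Psi=\chi_{x,r}(\Pi'-\Pi)$. The integral in \eqref{key} is then $\int\phi_{r'}-\int\phi_r=0$, and the first inequality in \eqref{f2} follows.

For the second, \eqref{refine} gives $\EE J'-J=\EE\Lambda(\Psi)$, where now
\[
\Psi=\chi_{x,r}\,\phi_{r'}(y-x')\,\frac{(Y_n-\ell'(y))^{m-1}-(Y_n-\ell(y))^{m-1}}{(m-1)!}.
\]
The numerator has degree at most $m-2$ in $Y_n$, so the integral in \eqref{key} vanishes again. By definition $\bo'\le C\bo$. Hence \eqref{flat}, applied in both boxes, shows that the mean of $|\ell'-\ell|$ over $B'(x',r')$ is at most $Cr\bo$. As $\ell'-\ell$ is affine, $|\ell'-\ell|+r|\nabla(\ell'-\ell)|\le Cr\bo$ on this ball. Therefore $|\nabla_m\Psi|\le C\bo r^{-n}$, and \eqref{key} completes the proof.
\end{proof}

\subsection{A supermartingale}

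\begin{lemma}\label{super}
There are constants $K\ge1$ and $C_2$ such that, for every $q\ge2$, the quantity $Z=(|J|^2+Kq\,e^2)^{1/2}$ satisfies
\[
\EE(Z')^q\le Z^q\exp\bigl(C_2q^2(\delta_A^2+\bo^2)\bigr).
\]
\end{lemma}

\begin{proof}
The constants $C$ in this proof do not depend on $K$ or $q$. If $Z=0$, then $u=0$ in $D$ and there is nothing to prove. Let $Z>0$ and $\Delta=J'-\EE J'$. By \eqref{f1}, $|b|\le CZ$. Hence \eqref{f2} and Lemma \ref{decay}(i) give $|\Delta|\le C(e+\eps Z)$ and
\[
|J'|^2\le|J|^2+2\Re\langle J,\Delta\rangle+C(e^2+\eps^2Z^2),\qquad (e')^2\le\tfrac18e^2+C\eps^2Z^2 .
\]
Here we used that $|\langle J,\EE J'-J\rangle|\le C\eps Z(e+\eps Z)$. Put $\lambda=e/Z$ and $S=q\,\Re\langle J,\Delta\rangle/Z^2$. The inequality $t\le\exp(t-1)$, applied to $t=(Z'/Z)^2$, yields
\[
(Z'/Z)^q\le\exp\Bigl(S+Cq\lambda^2-\tfrac7{16}Kq^2\lambda^2+CKq^2\eps^2\Bigr).
\]
The random variable $S$ has mean zero and $|S|\le Cq(\lambda+\eps)$. By Hoeffding's lemma, $\EE\exp S\le\exp(Cq^2(\lambda^2+\eps^2))$. All the other terms are deterministic. If $K$ is large enough, the total coefficient of $\lambda^2$ is negative, and the lemma follows.
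\end{proof}

\subsection{Proof of Theorem \ref{growth}}

Let $Lu=0$ in $D(x_0,r_0)$, with $u$ vanishing on the bottom. Put $r_k=\theta^kr_0$ and $x_{k+1}=x_k+r_kz_k$. A subscript $k$ means that a quantity is taken at $(x_k,r_k)$.

(i) The first inequality in \eqref{f2} and Lemma \ref{decay}(i) hold for every value of $z_k$, so we may take all $z_k=0$. With a large constant $K_1$ they give
\[
|J_{k+1}|+K_1e_{k+1}\le\bigl(1+C(\delta_A+\delta_\nu)\bigr)(|J_k|+K_1e_k).
\]
By \eqref{f1},
\begin{equation}\label{loc1}
\|\nabla_mu\|_{D(x_0,r_k)}\le C(r_0/r_k)^{C_1(\delta_A+\delta_\nu)}\|\nabla_mu\|_{D(x_0,r_0)} .
\end{equation}

(ii) Let $\EE_i$ denote the conditional expectation given $z_0,\dots,z_{i-1}$. For $j>i$, the conditional density of $x_j$ is supported in $B'(x_i,r_i/4)$ and is at most $Cr_i^{1-n}$. By Fubini's theorem and \eqref{Carl},
\[
\EE_i\sum_{j\ge i}\bo_j^2\le C\delta_\nu^2+Cr_i^{1-n}\sum_{j>i}\frac1{r_j}\int_0^{2r_j}\!\!\int_{B'(x_i,r_i)}\omega^2\,dy\,dt\le C\delta_\nu^2 .
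\]
Put $a_j=4C_2q^2\bo_j^2$. If $q\delta_\nu\le c_1$ with $c_1$ small, then $\EE_i\sum_{j\ge i}a_j\le1/2$ for all $i$. We now use Khas'minskii's argument. Successive conditioning gives
\[
\EE\Bigl(\sum_ja_j\Bigr)^k\le k!\sum_{j_1\le\dots\le j_k}\EE\,a_{j_1}\cdots a_{j_k}\le k!\,2^{-k},
\qquad\text{so that}\qquad\EE\exp\sum_ja_j\le2 .
\]
Define $Z$ as in Lemma \ref{super} with $2q$ in place of $q$, and let $S_k=4C_2q^2\delta_A^2k+\sum_{j<k}a_j$. By that lemma, $Z_k^{2q}\exp(-S_k)$ is a supermartingale. The Cauchy--Schwarz inequality then gives
\[
\EE Z_k^q\le Z_0^q\,(\EE\exp S_k)^{1/2}\le\sqrt2\,Z_0^q\exp(2C_2q^2\delta_A^2k).
\]
In view of \eqref{f1}, with $\gamma=C_1q\delta_A^2$,
\[
\EE\|\nabla_mu\|^q_{D(x_k,r_k)}\le C_q(r_0/r_k)^{q\gamma}\|\nabla_mu\|^q_{D(x_0,r_0)} .
\]
Now suppose that $u$ is a solution in $D(x,2r_0)$, and integrate over $x_0\in B'(x,r_0/2)$. The displacement $x_k-x_0$ does not depend on $x_0$ and has length at most $r_0/4$. Therefore
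\begin{equation}\label{loc2}
\fint_{B'(x,r_0/4)}\|\nabla_mu\|^q_{D(y,r_k)}\,dy\le C_q(r_0/r_k)^{q\gamma}\|\nabla_mu\|^q_{D(x,2r_0)} .
\end{equation}

To pass to \eqref{G}, take $r_0$ to be a small fixed multiple of $\min\{R,R_0\}$. Cover $\partial\Omega\cap B(P,R)$ by the bottoms of boxes $D(x,r_0/4)$; the number needed is bounded independently of $P$ and $R$. If $r\ge cr_0$, then \eqref{G} is trivial. Otherwise we apply \eqref{loc1} or \eqref{loc2}, with $r_k$ comparable to $r$ and so large that $\Omega\cap B(Y,r)\subset D(y,r_k)$ for $Y=(y,\varphi(y))$. \qed

\section{The solution operator on weighted spaces}

In this section the constants may depend on $\Omega$, $A$ and the exponents.

\subsection{Estimates between layers}

For $F\in L_2(\Omega)$ let $u\in\Wo^m_2(\Omega)$ solve $Lu=\Div F$, and put $TF=\nabla_mu$. The operator $T$ is bounded on $L_2$. Its adjoint $T^*$ is the corresponding operator for $L^*$, whose coefficients are $A^*$.

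Fix a Whitney decomposition of $\Omega$ into dyadic cubes $Q$ of side $r_Q\le R_0$, with $4\sqrt n\,r_Q\le\operatorname{dist}(Q,\partial\Omega)\le Cr_Q$. Let $\mathcal W_j$ be the set of those with side $2^{-j}$, and let $F_j$ be the restriction of $F$ to their union. Set
\[
[F]_{j,q}=\Bigl(2^{-j(n-1)}\sum_{Q\in\mathcal W_j}\|F\|_Q^q\Bigr)^{1/q}.
\]

\begin{lemma}\label{layers}
Suppose that $L$ and $L^*$ have property $G(\infty,1/4)$, and that $L$ has property $G(q,\gamma)$ with $1<q<\infty$. Then
\[
[TF_j]_{k,q}\le C2^{(k-j)\gamma}[F]_{j,q}\qquad\text{for }k\ge j .
\]
\end{lemma}

\begin{proof}
In this proof $\|\cdot\|_q$ is the norm of $L_q(\partial\Omega)$.

\emph{Step 1.} If $F$ is supported in $B(P,r)$ and $P,Y\in\partial\Omega$, then
\begin{equation}\label{off}
N_{TF}(Y,r)\le C\bigl(1+|Y-P|/r\bigr)^{-n+1/2}N_F(P,r).
\end{equation}
For $R=|Y-P|\le8r$ this follows from the $L_2$ bound. Let $R>8r$, and let $G$ be supported in $B(Y,R/2)$. Property $G(\infty,1/4)$ for $L^*$, used at $P$, gives
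\[
\Bigl|\int\langle TF,G\rangle\Bigr|\le r^nN_F(P,r)\,N_{T^*G}(P,r)\le Cr^nN_F(P,r)\,(R/r)^{1/4}R^{-n/2}\|G\|_{L_2}.
\]
Hence $N_{TF}(Y,R/2)\le C(r/R)^{n-1/4}N_F(P,r)$. Property $G(\infty,1/4)$ for $L$, used at $Y$, now gives \eqref{off}.

\emph{Step 2.} Suppose that $F$ vanishes where $\rho>r/2$. Choose a maximal $r/2$-separated set $\{P_i\}\subset\partial\Omega$, and split $F$ into pieces with disjoint supports contained in the balls $B(P_i,r)$. The kernel in \eqref{off} is integrable over $\partial\Omega$, because $n-1/2>n-1$. By Schur's test,
\begin{equation}\label{same}
\|N_{TF}(\cdot,r)\|_q\le C\Bigl(r^{n-1}\sum_iN_F(P_i,r)^q\Bigr)^{1/q}\le C\|N_F(\cdot,2r)\|_q .
\end{equation}

\emph{Step 3.} Let $t_j=C2^{-j}$, with $C$ so large that each $Q\in\mathcal W_j$ lies in a ball of radius $t_j/2$ centered on $\partial\Omega$. Since these balls have bounded overlap,
\[
[F]_{j,q}\le C\|N_F(\cdot,t_j)\|_q,\qquad\|N_{F_j}(\cdot,2t_j)\|_q\le C[F]_{j,q}.
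\]
The solution with right side $\Div F_j$ satisfies $Lu=0$ where $\rho<2^{-j}$. If $t_k\le2^{-j-1}$, raise \eqref{G} with $r=t_k$ and $R=2^{-j-1}$ to the power $q$, and integrate over $P$. This gives
\[
\|N_{TF_j}(\cdot,t_k)\|_q\le C2^{(k-j)\gamma}\|N_{TF_j}(\cdot,t_j)\|_q .
\]
For the remaining $k\ge j$ this inequality is trivial, as $t_k$ is then comparable to $t_j$. It remains to apply \eqref{same} with $r=t_j$.
\end{proof}

\subsection{The weighted estimate}

\begin{proposition}\label{weighted}
Let $2\le p<\infty$, and let $\delta_A$ satisfy the hypothesis of Proposition \ref{interior}. Suppose that $L$ and $L^*$ have property $G(\infty,1/4)$, that $L$ has $G(p,\gamma)$ with $\gamma<1-s$, and that $L^*$ has $G(p',\gamma^*)$ with $\gamma^*<s$. Then $\|TF\|_{L_p^a}\le C\|F\|_{L_p^a}$ for all bounded $F$ with compact support in $\Omega$.
\end{proposition}

\begin{proof}
For every $F$ we have
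\[
2^{-k}[F]_{k,p}=\sup\Bigl\{\Bigl|\int\langle F,G_k\rangle\Bigr|:\ [G]_{k,p'}\le1\Bigr\}.
\]
So Lemma \ref{layers} for $L^*$ gives $[TF_j]_{k,p}\le C2^{-(j-k)(1-\gamma^*)}[F]_{j,p}$ for $k<j$. Together with Lemma \ref{layers} for $L$, this shows that for all $j$ and $k$
\[
2^{-k(1-s)}[TF_j]_{k,p}\le C2^{-\mu|k-j|}\,2^{-j(1-s)}[F]_{j,p},\qquad\mu=\min\{1-s-\gamma,\ s-\gamma^*\}>0 .
\]
Young's inequality for sequences, followed by H\"older's inequality on each cube, gives
\[
\sum_Qr_Q^{n+ap}\|TF\|_Q^p\le C\sum_Qr_Q^{n+ap}\|F\|_Q^p\le C\|F\|^p_{L_p^a}.
\]
Here we used that $n+ap=n-1+p(1-s)$. Now apply Proposition \ref{interior} in each Whitney cube $Q$, multiply by $r_Q^{n+ap}$, and sum. This completes the proof, because $3Q$ meets a bounded number of Whitney cubes, all of size comparable to $r_Q$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Assume \eqref{new}, and take $\delta_A=2c\tau_A$ and $\delta_\nu=2c\tau_\nu$. These choices serve for $L^*$ as well as for $L$. Both numbers are at most $2c$. Hence, if $c$ is small, $L$ and $L^*$ have property $G(\infty,1/4)$ by Theorem \ref{growth}(i).

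Let first $p\ge2$. We check the remaining hypotheses of Proposition \ref{weighted}, for $c$ small independently of $p$ and $s$.
\begin{itemize}
\item We have $p\delta_A\le2c$.
\item By Theorem \ref{growth}(ii) with $q=2$, the operator $L^*$ has $G(2,\gamma^*)$, and hence $G(p',\gamma^*)$, with $\gamma^*=2C_1\delta_A^2\le8C_1c^2s<s$.
\item Suppose that $1-s\ge1/p$. Then $\delta_A\le2c(1-s)$ and $\delta_\nu\le2c(1-s+1/p)\le4c(1-s)$. By Theorem \ref{growth}(i), $L$ has $G(p,\gamma)$ with $\gamma=6C_1c(1-s)<1-s$.
\item Suppose that $1-s<1/p$. Then $p\delta_\nu\le4c$. By Theorem \ref{growth}(ii), $L$ has $G(p,\gamma)$ with $\gamma=C_1p\delta_A^2\le4C_1c^2(1-s)<1-s$.
\end{itemize}
Thus $T$ is bounded on $L_p^a$. For $p<2$ we apply this result to $L^*$ and the pair $(p',1-s)$, for which the exponent of the weight is $-a$. By duality we conclude, for every $p$, that $T$ is bounded on $L_p^a$ and $T^*$ is bounded on $L_{p'}^{-a}$.

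By (H) and the Hahn--Banach theorem, every element of $V^{-m,a}_p$ has the form $\Div F$ with $F\in L_p^a$ of comparable norm. If $F$ is bounded and compactly supported, the solution $u\in\Wo^m_2$ of $Lu=\Div F$ belongs to $W^{m,a}_p$ and has zero traces. By (T) and (H), $u\in V^{m,a}_p$ and $\|u\|_{W^{m,a}_p}\le C\|F\|_{L_p^a}$. By density, $L:V^{m,a}_p\to V^{-m,a}_p$ is onto, with this estimate. The same holds for $L^*:V^{m,-a}_{p'}\to V^{-m,-a}_{p'}$, so $L$ is also injective. Finally, (T) reduces \eqref{D} to the case $g=0$. \qed

\medskip
\noindent\textbf{Remark.} If $F\in L_2\cap L_p^a$, its truncations converge in both spaces. It follows that, under \eqref{new}, the solution of \eqref{D} with $\mathcal F=0$ and $g={\rm Tr}_{m-1}\psi$, $\psi\in C^\infty(\overline\Omega)$, is the energy solution, that is, the solution in $\psi+\Wo^m_2$.

\section{Sharpness: proof of Theorem \ref{sharp}}

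It suffices to treat $l=1$, since we may then take diagonal systems. In this section the constants depend only on $n$ and $m$, except in estimates of norms.

The coefficients in part (i) are built from a prescribed solution and a prescribed flux. Let $\be_1,\dots,\be_n$ be the standard basis of $\RR^n$. Suppose that $\Div H=0$ and that, for some function $f$ without zeros,
\begin{equation}\label{pair}
|\nabla_mu-f\be_n^{[m]}|+|H-f\be_n^{[m]}|\le\tau'|f|,
\end{equation}
where $\tau'$ is small. Then the matrix defined by
\begin{equation}\label{coef}
AF=F+\frac{\langle F,\nabla_mu\rangle}{|\nabla_mu|^2}\,(H-\nabla_mu)
\end{equation}
satisfies $|A-I|\le2\tau'$ and $A\nabla_mu=H$. In particular $Lu=0$.

Let $K=K(n,m)$ be a large constant, to be fixed in \S6.2; the number $c_0$ is chosen after $K$. Part (i) is proved in \S6.1 when $1/(pp')\le K\tau_A$, and in \S6.2 otherwise.

\subsection{An interior singularity}

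The following examples are versions of those of Meyers \cite{Me} and Serrin \cite{Se}. Let $\Omega$ be the unit ball, and let $\tau=2n/\max\{p,p'\}$. Then $\tau\le4nK\tau_A$, so $\tau$ is small. Put
\[
u=\frac{X_n^m}{m!}|X|^{-\tau},\qquad H_{m\be_n}=\partial_1(X_1|X|^{-\tau}),\qquad H_{(m-1)\be_n+\be_1}=-\partial_n(X_1|X|^{-\tau}),
\]
and let the other components of $H$ be zero. Then $\Div H=0$, and \eqref{pair} holds with $f=|X|^{-\tau}$ and $\tau'=C\tau$. The coefficients \eqref{coef} are homogeneous of degree zero and smooth away from the origin. By classical regularity theory \cite{Ag}, any solution of $Lv=0$ or $L^*v=0$ in $W^{m,a}_p$ or $W^m_2$ with smooth Dirichlet data is smooth near $\partial\Omega$.

Let $p>2$. A solution of \eqref{D} with the Dirichlet data of $u$ would lie in $W^m_2(\Omega)$, and so would equal $u$. But $\nabla_mu\notin L_p$ near the origin, because $\tau p>n$. Thus existence fails.

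Let $p<2$. In spherical coordinates, $L(r^\lambda w)=r^{\lambda-2m}\mathfrak A(\lambda)w$. Here $\mathfrak A(\lambda)$ is a strongly elliptic operator on the sphere, so it has index zero. Since $\mathfrak A(m-\tau)$ has a nontrivial kernel, there is a smooth $w\ne0$ with $\mathfrak A(m-\tau)^*w=0$. For real $\lambda$, integration by parts gives
\[
L^*(r^{2m-n-\lambda}w)=r^{-n-\lambda}\mathfrak A(\lambda)^*w .
\]
Hence $v=r^{m-n+\tau}w$ solves $L^*v=0$ away from the origin. The distribution $L^*v$ is supported at the origin and is homogeneous of non-integer degree, so it vanishes. We have $v\in W^{m,a}_p$, because $\tau>n/p'$. On the other hand $v\notin W^m_2$. The energy solution with the same Dirichlet data is a second solution in $W^{m,a}_p$. Thus uniqueness fails for $L^*$.

\subsection{A multiplicative cascade on the boundary}

Now let $\tau_A<1/(Kpp')$. Then $\tau_A^2=\varsigma/q$, where $(q,\varsigma)$ is either $(p,1-s)$ or $(p',s)$, and $q\varsigma<K^{-2}\le1/4$. We use a complex version of Kahane's cascade \cite{Ka}, extended to the half-space by convolution as in \cite{CFK}. Put
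\[
\tau=2^{(n+4)/2}\tau_A,\qquad\zeta=(1+i)\tau .
\]

\emph{The cascade.} We assign a number $w_Q$ to each $4$-adic cube $Q\subset\RR^{n-1}$ of side at most one. Let $w_Q=1$ for $Q_0=[0,1)^{n-1}$ and for all cubes outside $Q_0$. A cube $Q\subset Q_0$ has $2^{n-1}$ children which do not touch $\partial Q$. Half of them receive the value $(1+\zeta)w_Q$, and half the value $(1-\zeta)w_Q$. The other children receive $w_Q$. Let $f_k$ be the function equal to $w_Q$ on each cube $Q$ of side $4^{-k}$.

We have $|1+\zeta|\,|1-\zeta|\ge1$ and $|1+\zeta|/|1-\zeta|\ge\exp\tau$. Hence $\frac12(|1+\zeta|^q+|1-\zeta|^q)\ge\cosh(q\tau/2)$, and
\begin{equation}\label{Gamma}
\int_{Q_0}|f_k|^q=\Gamma^k,\qquad\text{where }\ \Gamma\ge1+2^{-n-2}q^2\tau^2=1+4q\varsigma>4^{q\varsigma}.
\end{equation}

If two cubes $Q,Q'$ of the same size touch, then $w_Q/w_{Q'}=1+O(\tau)$. Indeed, after the generation in which their ancestors separate, each ancestor touches the boundary of its parent, and its value does not change.

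Let $\psi\in C_0^\infty(B'(0,1))$ and $4^{-k-1}<t\le4^{-k}$; for $t>1$ take $k=0$. The function $f_{j+1}-f_j$ has mean zero on each cube of side $4^{-j}$. Therefore, for $j\ge k$,
\[
|\psi_t*(f_{j+1}-f_j)(x)|\le C_\psi\,\tau\,4^{k-j}(1+2\tau)^{j-k}|f_k(x)| .
\]
It follows that $f_j$ converges to a distribution $f_\infty$, and that
\begin{equation}\label{conv}
\psi_t*f_\infty(x)=f_k(x)\Bigl(\int\psi+O_\psi(\tau)\Bigr).
\end{equation}

\emph{The solution and the flux.} With $\eta$ as in \S2.2 and $t=X_n$, put
\[
W=\eta_t*f_\infty,\qquad u=\frac{t^m}{m!}W,\qquad H_{m\be_n}=W,\qquad H_{(m-1)\be_n+\be_j}=(x_j\eta)_t*f_\infty\quad(j<n),
\]
and let the other components of $H$ be zero. Since $\partial_t\eta_t=-\sum_j\partial_j[(x_j\eta)_t]$, we have $\Div H=0$. By \eqref{conv}, $t^j|\nabla_jW|\le C\tau|f_k|$ for $1\le j\le m$. The kernels $x_j\eta$ have mean zero. Hence \eqref{pair} holds with $f(x,t)=f_k(x)$ and $\tau'=C\tau$. Define $A$ by \eqref{coef}.

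Let $\Omega$ be a bounded $C^\infty$ domain in the upper half-space which contains $(-2,3)^{n-1}\times(0,3)$. We have $|\nabla_ju|\le Ct^{m-j-C\tau}$ in $\Omega$ for $j\le m$. Also, $u$ is smooth in $\overline\Omega$ away from $\overline{Q_0}\times\{0\}$. Cutting $u$ off near that set, we find $u_0\in C^\infty(\overline\Omega)$ with $u-u_0\in\Wo^m_2(\Omega)$. Thus $u$ is the energy solution with smooth data.

Note that $\{A\}_*\le C/(Kpp')$, $\{\nu\}_*=0$ and $\tau_A(p,1/2)=1/(pp')$. We fix $K$ so large that $\tau$ is small and Theorem \ref{main} applies to $L$ and $L^*$ at $(p,1/2)$. Let $a_0=1/2-1/p$ be the corresponding exponent of the weight.

\emph{The case $(q,\varsigma)=(p,1-s)$.} Here $s>1/2$, so $W^{m,a}_p\subset W^{m,a_0}_p$. By the Remark in Section 5, a solution of \eqref{D} with the Dirichlet data of $u$ would equal $u$. However, \eqref{pair} and \eqref{Gamma} give
\[
\int_\Omega|\nabla_mu|^p\rho^{ap}\ge c\sum_k4^{-kp(1-s)}\Gamma^k=\infty .
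\]
Thus existence fails.

\emph{The case $(q,\varsigma)=(p',s)$.} Suppose that \eqref{D} for $L^*$, with $\mathcal F=0$, is uniquely solvable for all $g$. For $\psi\in C^\infty(\overline\Omega)$ let $U$ be the energy solution of $L^*U=0$ with the Dirichlet data of $\psi$. Since $s<1/2$, the Remark gives $U\in W^{m,a_0}_p\subset W^{m,a}_p$. By the open mapping theorem,
\[
\|\nabla_mU\|_{L_1}\le C\|U\|_{W^{m,a}_p}\le C\|\psi\|_{W^{m,a}_p}.
\]
Using first $\Div H=0$ and then $L^*U=0$, we obtain
\[
\int_\Omega\langle\nabla_m\psi,H\rangle=\int_\Omega\langle A^*\nabla_mU,\nabla_mu\rangle=\int_\Omega\langle A^*\nabla_mU,\nabla_mu_0\rangle .
\]
Consequently
\begin{equation}\label{dual}
\Bigl|\int_\Omega\langle\nabla_m\psi,H\rangle\Bigr|\le C\|\psi\|_{W^{m,a}_p}.
\end{equation}

Fix $\psi^0\in C_0^\infty((0,1)^{n-1}\times(-1,1))$ with $\int_{X_n>0}\partial_n^m\psi^0=1$. For $r=4^{-k}$ let
\[
\psi(X)=r^m\sum_Q|w_Q|^{q-2}w_Q\,\psi^0\bigl((X-X_Q)/r\bigr),
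\]
where $Q=X_Q+[0,r)^{n-1}$ runs over the $4$-adic cubes of side $r$ in $Q_0$. On $Q$ we have $|f_j-w_Q|\le((1+2\tau)^{j-k}-1)|w_Q|$ for $j\ge k$. So, by \eqref{pair}, the mean of $|H-w_Q\be_n^{[m]}|$ over $Q\times(0,r)$ is at most $C\tau|w_Q|$. It follows that
\[
\Re\int_\Omega\langle\nabla_m\psi,H\rangle\ge\tfrac12\,r\,\Gamma^k,\qquad\|\psi\|_{W^{m,a}_p}\le Cr^{1-s}\Gamma^{k/p}.
\]
Now \eqref{dual} gives $\Gamma^{k/q}\le C4^{ks}$ for all $k$, which contradicts \eqref{Gamma}. This completes the proof of part (i).

\subsection{A reentrant edge}

Let $L=(-\Delta)^m$. Suppose that \eqref{D} with $\mathcal F=0$ is uniquely solvable for all $g$, in some Lipschitz domain. The weight $\rho^{ap}$ belongs to the Muckenhoupt class $A_p(\RR^n)$. Hence, for $F\in L_p^a$, the volume potential of $\Div F$ lies in $W^{m,a}_p$. Correcting its boundary values, we see that $L:V^{m,a}_p\to V^{-m,a}_p$ is an isomorphism. By duality the same is true for the pair $(p',1-s)$.

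We may therefore assume that $\tau_\nu=1-s+1/p\le c_0$, and it is enough to find a domain in which $L:V^{m,a}_p\to V^{-m,a}_p$ is not onto. In this range $p>2$ and $s>1/2$, so $V^{m,a}_p\subset\Wo^m_2$ by H\"older's inequality.

\emph{A singular solution.} We claim that for small $\tau>0$ there is a nonzero polyharmonic function $u=r^\lambda f(\vartheta)$ in the plane angle $0<\vartheta<\pi+\tau$, with zero Dirichlet data and
\begin{equation}\label{lam}
m-1<\lambda<m-c\tau .
\end{equation}
Such singular solutions are classical (see \cite{KMR}), but we need the linear dependence on $\tau$. The equation for $f$ is $P_\lambda(-i\,d/d\vartheta)f=0$, where
\[
P_\lambda(t)=\prod_{j=0}^{m-1}\bigl(t^2-(\lambda-2j)^2\bigr).
\]
Let $\mathfrak q_\lambda$ be the associated symmetric form on $\Wo^m_2(0,\pi+\tau)$. Its lowest eigenvalue is continuous in $\lambda$. It is positive for $\lambda=m-1$, by Plancherel's theorem, because $P_{m-1}(t)=\prod_j(t-m+1+2j)^2$.

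Let $f^0=\sin^m\vartheta$ on $(0,\pi)$ and $f^0=0$ elsewhere. Since $(r\sin\vartheta)^m$ is polyharmonic, $\mathfrak q_m(f^0,f^0)=0$. Take a real $\psi^0\in C_0^\infty(-1,1)$ whose derivative of order $m-1$ at zero equals one, and put $\psi(\vartheta)=\tau^{m-1}\psi^0((\vartheta-\pi)/\tau)$. Integration by parts gives
\[
|\mathfrak q_m(f^0,\psi)|=m!+O(\tau),\qquad\mathfrak q_m(\psi,\psi)\le C/\tau .
\]
So, for a suitable sign and a small constant $c'$, the function $f^1=f^0\pm c'\tau\psi$ satisfies $\mathfrak q_m(f^1,f^1)\le-c''\tau$ and $\|f^1\|_{W^m_2}\le C$. Therefore $\mathfrak q_{m-c\tau}(f^1,f^1)<0$ if $c$ is small. The lowest eigenvalue thus vanishes for some $\lambda$ in the range \eqref{lam}, which proves the claim.

\emph{The domain.} Take $\tau=\tau_\nu/c$, with $c$ as in \eqref{lam}. In the domain of \S6.2, replace the flat part of the boundary near the origin by the graph of $-\tan(\tau/2)\,|x_1|\chi_0(x)$, where $\chi_0$ is a cutoff function equal to one near the origin. The new domain $\Omega$ has $M\le1$ and $\{\nu\}_*\le C\tau$. Near the origin it is a wedge of opening $\pi+\tau$.

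Regard $u$ as a function in this wedge, and let $\chi$ be a cutoff function with small support, equal to one near the origin. Then $\chi u\in\Wo^m_2(\Omega)$. Since $Lu=0$, the value of $L(\chi u)$ on a test function $v$ is bounded by
\[
C\sum_{j<m}\int_{\Omega\cap\operatorname{supp}\chi}\bigl(|\nabla_ju|\,|\nabla_mv|+|\nabla_mu|\,|\nabla_jv|\bigr).
\]
Here $|\nabla_ju|\le C$ and $|\nabla_mu|\le C/\rho$, because $\lambda>m-1$. By (H), $L(\chi u)\in V^{-m,a}_p$.

A preimage of $L(\chi u)$ in $V^{m,a}_p\subset\Wo^m_2$ would have to equal $\chi u$. But $m-\lambda>\tau_\nu=a+2/p$, so $\int_0^1r^{(\lambda-m+a)p+1}\,dr=\infty$, and $\nabla_m(\chi u)\notin L_p^a$. This proves part (ii). \qed

\end{document}
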